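\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\one}{\mathbf{1}}

\title{Dilute witnesses and noise sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{witness} for a Boolean function is a set of input bits whose values determine the output. It is \emph{dilute} if, on a random input, each bit is unlikely to belong to it. Schramm and Steif proved that a function is noise sensitive whenever the bits read by a randomised algorithm form a dilute witness. Their inequality is known to fail for general witnesses, but the example showing this is itself noise sensitive.

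We show that dilute witnesses do not imply noise sensitivity. For an absolute constant $\eta>0$, changing the majority function on an $n^{-\eta}$-fraction of its inputs produces a monotone function with a witness containing each bit with probability at most $n^{-1/4-\eta}$. We also determine which low-frequency spectra are asymptotically compatible with dilute witnesses: the only restriction is that no variable is influential. Along the way we construct monotone functions with expected witness size $w$ and total influence at least $w^{2/3+\eta}$.
\end{abstract}

\section{Introduction} \label{sec:intro}

The study of noise sensitivity, begun by Benjamini, Kalai and Schramm~\cite{bks99}, has close ties to percolation and to the complexity of Boolean functions; see~\cite{gs14} for an account. A sequence of functions $f_n:\{0,1\}^n\to\{0,1\}$ is \emph{noise sensitive} if resampling any fixed proportion of the bits makes the output asymptotically independent of its previous value. In terms of the Fourier--Walsh expansion, this means that $\sum_{1\le |S|\le d}\hat f_n(S)^2\to0$ for every $d$. At the other extreme, the sequence is \emph{noise stable} if $\sup_n\sum_{|S|>d}\hat f_n(S)^2\to0$ as $d\to\infty$. The basic example of a noise stable sequence is given by the majority functions $\Maj_n$.

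\subsection{Dilute witnesses}

One of the main tools for proving noise sensitivity is due to Schramm and Steif~\cite{ss10}. They showed that if a randomised algorithm computes $f$ while reading each bit with probability at most $\delta$, then for every $d\ge1$,
\begin{equation} \label{eqn:ss}
\sum_{|S|=d}\hat f(S)^2\le \delta\, d\,\|f\|_2^2.
\end{equation}

The bits read by such an algorithm determine the value of $f$, and one may ask whether this is all that matters. A set $W\subset[n]$ is a \emph{witness}, or certificate, for $f$ at $x$ if $f(y)=f(x)$ for every $y$ agreeing with $x$ on $W$. A \emph{rule} for $f$ assigns to every $x$ a possibly random witness $W(x)$. Following~\cite{ss10}, we call the rule \emph{$\delta$-dilute} if $\P(i\in W(x))\le\delta$ for every $i$ when $x$ is uniform. We write $\delta(f)$ for the least $\delta$ for which such a rule exists.

Schramm and Steif considered this extension at the end of~\cite[Section 2]{ss10}. They noted that~\eqref{eqn:ss} remains valid for witnesses that carry no information about the bits outside them. These \emph{local} witnesses were later studied by K\"ohler-Schindler and Steif~\cite{ks24}. They also recorded an observation of Nachmias that~\eqref{eqn:ss} fails for general witnesses. Indeed, the recursive ternary majority function on $3^k$ bits has a $(2/3)^k$-dilute rule, obtained by following two agreeing children at each gate, chosen at random, while its Fourier weight at level one is of order $(3/4)^k$.

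Both quantities tend to zero, so this example leaves the qualitative statement undecided. We are not aware of an earlier answer to the resulting question.

\begin{question} \label{ques:main}
If $\delta(f_n)\to0$, must $(f_n)$ be noise sensitive?
\end{question}

It is essential here that both values of the function need witnesses. O'Donnell and Wimmer~\cite{ow07}, using a random construction of Talagrand~\cite{tal96}, approximated majority to any fixed accuracy by a disjunctive normal form of width $O(\sqrt n)$. This provides small witnesses for the value $1$, but not for the value $0$.

\subsection{Our results}

We answer Question~\ref{ques:main} in the negative, even for monotone functions and polynomially dilute witnesses.

\begin{theorem} \label{thm:majority}
There is an $\eta>0$ such that for every sufficiently large $n$ there is a monotone function $f:\{0,1\}^n\to\{0,1\}$ with
\[ \P(f\ne\Maj_n)\le n^{-\eta} \qquad\text{and}\qquad \delta(f)\le n^{-1/4-\eta}. \]
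\end{theorem}

In particular, no function of $\delta$ tending to zero can replace $\delta$ in~\eqref{eqn:ss} for general witnesses.

We next determine what dilute witnesses do imply about the bounded levels of the spectrum. A pivotal bit belongs to every witness, so no variable of $f$ has influence greater than $\delta(f)$. This turns out to be the only constraint. Write $f^{\le d}$ for the part of the Fourier expansion of $f$ of degree at most $d$, and let $J_i^d(f)=\sum_{S\ni i,\,|S|\le d}\hat f(S)^2$.

\begin{theorem} \label{thm:spectrum}
For a sequence of functions $f_n:\{0,1\}^n\to\{0,1\}$, the following are equivalent.
\begin{enumerate}[(i)]
\item For every $d$, we have $\max_i J_i^d(f_n)\to0$.
\item There are functions $g_n:\{0,1\}^n\to\{0,1\}$ with $\delta(g_n)\to0$ and $\|(f_n-g_n)^{\le d}\|_2\to0$ for every $d$.
\end{enumerate}
\end{theorem}

For noise stable sequences, this gives an approximation of the functions themselves.

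\begin{cor} \label{cor:stable}
A noise stable sequence $(f_n)$ satisfies condition (i) if and only if there are Boolean functions $g_n$ with $\P(f_n\ne g_n)\to0$ and $\delta(g_n)\to0$.
\end{cor}

The exponent in Theorem~\ref{thm:majority} comes from an extremal problem. Let $I(f)$ be the total influence of $f$ and $w(f)$ the expected size of a smallest witness, so that $I(f)\le w(f)$. O'Donnell and Servedio~\cite{os07} proved that the total influence of a monotone function is at most the square root of the expected number of bits read by any decision tree computing it. Witnesses behave differently: recursive majority has $I=w^{0.58\ldots}$. For the related comparison of $I$ with the maximum sensitivity, the best exponent recorded in O'Donnell's problem list~\cite{od12} is about $0.61$. We prove the following.

\begin{theorem} \label{thm:influence}
There is an $\eta>0$ for which there are monotone functions $f$ with $\E f=1/2$, with $w(f)$ arbitrarily large, and with $I(f)\ge w(f)^{2/3+\eta}$.
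\end{theorem}

\subsection{Notation and organisation}

Inputs are uniform unless stated otherwise. We write $\P_p$ and $\E_p$ when the bits are independent and equal to $1$ with probability $p$. For Boolean $f$, the influence $\Inf_i(f)$ is the probability that flipping the $i$th bit changes $f$, and $I(f)=\sum_i\Inf_i(f)$. For $b\in\{0,1\}$, we let $w_b(f)$ be the expected size of a smallest witness conditioned on $f=b$. The \emph{dual} of $f$ is $f^*(x)=1-f(1-x_1,\dots,1-x_n)$. Under the uniform measure, passing to the dual preserves $I$ and exchanges $w_0$ and $w_1$. Witnesses and rules for real-valued functions are defined exactly as for Boolean ones. Logarithms are binary unless a base is shown.

Besides the Chernoff--Hoeffding bounds, we use two standard facts, both of which can be found in~\cite{od14}. The Margulis--Russo formula states that for monotone Boolean $f$, the derivative of $\E_pf$ at $p=1/2$ equals $I(f)$. Bonami's inequality states that $\|F\|_q\le(q-1)^{d/2}\|F\|_2$ whenever $F$ has degree at most $d$ and $q\ge2$.

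We prove Theorem~\ref{thm:influence} in Section~\ref{sec:influence} and Theorem~\ref{thm:majority} in Section~\ref{sec:majority}. Section~\ref{sec:spectrum} contains the proofs of Theorem~\ref{thm:spectrum} and Corollary~\ref{cor:stable}, and we close with some open problems in Section~\ref{sec:conc}.

\section{Influence and witness size} \label{sec:influence}

In this section we prove Theorem~\ref{thm:influence}. The construction has two ingredients. Critical percolation on trees gives functions for which $I^3$ is at least a constant times $w_0w_1$. A formula on eight variables then allows us to gain an arbitrarily large factor on this relation.

We first record how witnesses behave under composition. A witness for a monotone function $f$ at $x$ remains a witness when the coordinates with $x_i\ne f(x)$ are deleted, and in this section we assume that this has been done. Given a rule for a non-constant monotone function $f$, put
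\[ r_i^b(f)=\P(i\in W(x)\mid f(x)=b). \]
Suppose that $f=h(g_1,\dots,g_m)$, where all the functions are monotone and non-constant and the $g_j$ have disjoint sets of variables. We obtain a rule for $f$ by applying the rule for $h$ to the values of the $g_j$, and then applying the rule for $g_j$ for every selected $j$. The inputs of the $g_j$ are independent given their values, so for a variable $i$ of $g_j$ we have
\begin{equation} \label{eqn:compose}
\Inf_i(f)=\Inf_j(h)\Inf_i(g_j) \qquad\text{and}\qquad r_i^b(f)=r_j^b(h)\,r_i^b(g_j).
\end{equation}
Here the quantities for $h$ are computed in the product measure with marginals $\E g_j$. In particular, $w_b(f)\le\sum_j r_j^b(h)\,w_b(g_j)$.

It therefore suffices to find a single function with the following property.

\begin{prop} \label{prop:gadget}
There is a monotone function $h$ with $\E h=1/2$ and $\max\{w_0(h),w_1(h)\}<I(h)^{3/2}$.
\end{prop}

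\begin{proof}[Proof of Theorem~\ref{thm:influence}]
Let $C=\max\{w_0(h),w_1(h)\}$, so that $1\le C<I(h)^{3/2}$. By~\eqref{eqn:compose}, the $k$-fold composition $f$ of $h$ with itself has mean $1/2$ and satisfies $I(h)^k=I(f)\le w(f)\le C^k$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gadget}]
Consider a monotone function $H$ that depends on all of its variables, together with a rule. For $0<p<1$, define
\[ \Phi_p(H)=\sum_i\frac{\Inf_i(H)^3}{r_i^0(H)\,r_i^1(H)}, \]
where every term is computed under $\P_p$. The denominators are positive, since a pivotal bit lies in every witness. We need two lemmas, which we prove below.

\begin{lemma} \label{lem:gain}
For every $\Lambda$ there are a dyadic rational $p\in[4/5,9/10]$, a monotone function $H$ and a rule for $H$ such that $\Phi_p(H)>\Lambda$.
\end{lemma}

\begin{lemma} \label{lem:trees}
There are absolute constants $\kappa,K>0$ such that for every dyadic rational $p\in[1/10,9/10]$ and all integers $a,b\ge1$, there is a monotone function $g$ with
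\[ \E g=p,\qquad I(g)\ge\kappa ab,\qquad w_0(g)\le Ka^2b,\qquad w_1(g)\le Kab^2. \]
\end{lemma}

Take $p$ and $H$ from Lemma~\ref{lem:gain} with $\Phi=\Phi_p(H)>(16K)^2/\kappa^3$. For each variable $i$ of $H$, set
\[ a_i=\left\lceil \frac{L\,\Inf_i(H)}{r_i^0(H)}\right\rceil \qquad\text{and}\qquad b_i=\left\lceil \frac{L\,\Inf_i(H)}{r_i^1(H)}\right\rceil, \]
where $L$ is large enough that all these fractions are at least $1$. Rounding up then costs a factor of at most $2$. Let $g_i$ be the function given by Lemma~\ref{lem:trees} for $p,a_i,b_i$, and let $G=H(g_1,g_2,\dots)$. By~\eqref{eqn:compose},
\[ I(G)\ge\kappa\sum_i\Inf_i(H)\,a_ib_i\ge\kappa L^2\Phi \qquad\text{and}\qquad w_0(G)\le K\sum_ir_i^0(H)\,a_i^2b_i\le8KL^3\Phi. \]
In the same way, $w_1(G)\le8KL^3\Phi$.

To make the mean exactly $1/2$, let $h=\Maj_3(G,G^*,y)$, where $G$ and $G^*$ use disjoint sets of variables and $y$ is one further bit. If $\mu=\E G$, then $\E h=\mu(1-\mu)+\frac12\left(\mu^2+(1-\mu)^2\right)=\frac12$. Each of the first two inputs of the majority gate is pivotal with probability $1/2$, so $I(h)\ge I(G)$. A witness for the gate consists of two of its inputs, and hence for $b\in\{0,1\}$,
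\[ w_b(h)\le16KL^3\Phi<(\kappa L^2\Phi)^{3/2}\le I(h)^{3/2}. \qedhere \]
\end{proof}

It remains to prove the lemmas. For the first, we find a formula and a rule with $\Phi_p=1$ exactly, and then show that the rule can be improved.

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
By~\eqref{eqn:compose}, we have
\begin{equation} \label{eqn:mult}
\Phi_p\big(h(g,\dots,g)\big)=\Phi_{\E_pg}(h)\,\Phi_p(g).
\end{equation}

Consider the gate $x_1\wedge x_2$, with the rule that selects the first zero whenever there is one. Under $\P_u$ both influences equal $u$, while $r_1^1=r_2^1=1$, $r_1^0=1/(1+u)$ and $r_2^0=u/(1+u)$. Writing $\sigma(u)=u(1-u)$, we obtain
\[ \Phi_u(x_1\wedge x_2)=u^3(1+u)+u^2(1+u)=\left(\frac{\sigma(u^2)}{\sigma(u)}\right)^2. \]
By duality, the gate $x_1\vee x_2$, with the rule that selects the first one, has $\Phi_u=\left(\sigma(2u-u^2)/\sigma(u)\right)^2$. Now let
\[ H_0=(x_1x_2\vee x_3x_4)\wedge(x_5x_6\vee x_7x_8), \]
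with the rule composed from those of its gates. Its mean under $\P_p$ is $\mu^2$, where $\mu=2p^2-p^4$. We have $\mu^2<p$ at $p=4/5$ and $\mu^2>p$ at $p=9/10$, so we may fix $p\in(4/5,9/10)$ with $\mu^2=p$. Applying~\eqref{eqn:mult} to the three layers of the formula, the product telescopes to give $\Phi_p(H_0)=1$.

All eight variables have the same influence, and $r_2^1=r_5^1$ and $r_4^1=r_7^1$. Moreover, with $Z=(1+p)(1+\mu)$,
\[ r_2^0=r_4^0=\frac pZ \qquad\text{and}\qquad r_5^0=r_7^0=\frac\mu Z. \]
At the input $(1,0,1,0,0,0,0,0)$ the rule selects $\{2,4\}$, but $\{5,7\}$ is also a witness. Let us select the latter with a small positive probability. This decreases $r_2^0$ and $r_4^0$ by some $s>0$, increases $r_5^0$ and $r_7^0$ by $s$, and changes nothing else. These four variables now contribute
\[ B\left(\frac1{p/Z-s}+\frac1{\mu/Z+s}\right) \]
to $\Phi_p(H_0)$, where $B>0$ does not depend on $s$. Since $\mu=\sqrt p>p$, this expression has positive derivative at $s=0$. Hence $H_0$ has a rule with $\Phi_p(H_0)>1$.

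As $\E_pH_0=p$, it follows from~\eqref{eqn:mult} that the $k$-fold composition $H$ of $H_0$ has $\Phi_p(H)=\Phi_p(H_0)^k$, which exceeds $\Lambda$ for large $k$. For a fixed function and rule, $\Phi_p$ is continuous in $p$, so we may finally replace $p$ by a nearby dyadic rational.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trees}]
Take $a$ disjoint complete binary trees of depth $a$, with one variable for each edge, and call an edge open if its variable equals $1$. Let $U$ be the indicator of the event that some root is joined to a leaf by an open path.

We begin with the classical estimates for critical branching. Let $\theta_j(t)$ be the probability under $\P_t$ that a tree of depth $j$ contains an open path from its root to a leaf. Then $\theta_0=1$ and $\theta_{j+1}=1-(1-t\theta_j)^2$. At $t=1/2$, writing $v_j=\theta_j'/\theta_j$, we find
\[ \frac1{\theta_{j+1}}=\frac1{\theta_j}+\frac1{4-\theta_j} \qquad\text{and}\qquad v_{j+1}=(v_j+2)\left(1-\frac{\theta_j}{4-\theta_j}\right). \]
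The first identity gives $3/(j+3)\le\theta_j\le4/(j+4)$. The second then gives $v_{j+1}\ge(v_j+2)(j+2)/(j+3)$, and so $v_j\ge j$ by induction. By the Margulis--Russo formula,
\[ I(U)=a\theta_av_a(1-\theta_a)^{a-1}\ge\tfrac34e^{-4}a. \]
If $U=1$, an open path is a witness of size $a$. For every input, the edges leading down from the vertices that are joined to a root by an open path form a witness. The expected number of such edges is $2a^2$.

Next we adjust the mean. Let $Y\in[0,1)$ be the number whose binary digits are $m$ new bits, and put
\[ g_{a,p}=\one\left[\,Y\ge1-p+\tfrac1{16}(\E U-U)\,\right]. \]
The two possible thresholds are dyadic rationals in $(0,1)$, and we take $m$ so large that both are multiples of $2^{-m}$. Then $g_{a,p}$ is monotone, its mean is $p$, and $I(g_{a,p})\ge I(U)/16$.

To form a witness, read the digits of $Y$ in order until its comparison with the threshold given by the actual value of $U$ is decided. This takes at most two digits on average. If $g_{a,p}\ne U$, these digits already determine $g_{a,p}$, and otherwise we add a witness for $U$. Both values of $g_{a,p}$ have probability at least $1/10$, so
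\[ w_1(g_{a,p})\le10(a+2)\le30a \qquad\text{and}\qquad w_0(g_{a,p})\le10(2a^2+2)\le40a^2. \]

Finally, let $g$ be obtained from $g_{a,p}$ by replacing each variable with a separate copy of $g_{b,1/2}^*$. By~\eqref{eqn:compose}, $g$ has the required properties with $K=1200$ and $\kappa=(3e^{-4}/64)^2$.
\end{proof}

\section{Approximating majority} \label{sec:majority}

We now prove Theorem~\ref{thm:majority}. As in Valiant's construction of monotone formulae for majority~\cite{val84}, we feed randomly chosen input bits into an amplifier, in the sense of Moore and Shannon~\cite{ms56}. The resulting witness is dilute on average over the random choices. To obtain a single function, we make many such choices and select among them with a random disjunctive normal form like that of~\cite{tal96}.

The amplifier is provided by the following lemma, whose proof we postpone to the end of the section.

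\begin{lemma} \label{lem:amplifier}
There are constants $\alpha<3/2$ and $K$ with the following property. For all $0<\gamma\le\Gamma\le1/2$ and $0<\eps\le1/2$, there are a monotone Boolean function $A$ and a rule $W_A$ for $A$ such that
\begin{enumerate}[(a)]
\item if $|p-1/2|\ge\gamma$, then $\P_p\big(A\ne\one[p>1/2]\big)\le\eps$;
\item if $|p-1/2|\le\Gamma$, then $\E_p|W_A|\le K\gamma^{-\alpha}(\Gamma/\gamma)^K\log(1/\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:majority}]
Apply Lemma~\ref{lem:amplifier} with $\gamma=n^{-1/2-\zeta}$, $\Gamma=n^{-1/2+\zeta}$ and $\eps=1/n$. Since $\alpha<3/2$, we may fix $0<\zeta<1/100$ so that the bound in (b) is at most $n^{3/4-\zeta}$ for large $n$.

Set $q=\lceil\log n\rceil$, $r=q^4$ and $M=q^22^q$, and let $3^k$ be the largest power of three not exceeding $n^{0.9}$. Reserve $r$ disjoint blocks of $3^k$ variables, and let $z_1,\dots,z_r$ be their recursive majorities. These are independent uniform bits. At most $n^{0.91}$ variables are reserved. Let $V$ be the set of the others, and let $p(x)$ be the proportion of ones in $x$ on $V$.

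For each $j\in[M]$, independently choose a uniformly random $q$-element set $T_j\subset[r]$ and a uniformly random map $\pi_j$ from the variables of $A$ to $V$. Call $j$ \emph{active} at $x$ if $z_\ell=1$ for all $\ell\in T_j$, and define
\[ f(x)=\bigvee_{j\text{ active at }x}A(x\circ\pi_j). \]
This function is monotone. Note that for fixed $x$ and random $\pi_j$, the string $x\circ\pi_j$ has distribution $\P_{p(x)}$.

We first show that $f$ is likely to be close to majority. Call $x$ \emph{typical} if
\[ \left|p(x)-\tfrac12\right|\ge\gamma,\qquad \Big|\sum_{i\notin V}(2x_i-1)\Big|\le n^{0.46} \qquad\text{and}\qquad \sum_\ell z_\ell\ge\left(\tfrac12-\tfrac1q\right)r. \]
The first condition fails with probability $O(n^{-\zeta})$, since each value of $p(x)$ has probability $O(n^{-1/2})$. By Hoeffding's inequality, the other two fail with probability $o(1/n)$. For typical $x$ we have $|\sum_{i\in V}(2x_i-1)|\ge n^{1/2-\zeta}>n^{0.46}$, and therefore $\Maj_n(x)=\one[p(x)>1/2]$.

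At a fixed typical $x$, each $j$ is active with probability at least $(1/2-2/q)^q\ge2^{-q}/100$. The probability that no $j$ is active is thus at most $e^{-q^2/100}$. For random $x$, each $j$ is active with probability $2^{-q}$. By (a) and the independence of $T_j$ and $\pi_j$, the probability that $x$ is typical and some active $j$ has $A(x\circ\pi_j)\ne\Maj_n(x)$ is at most $M2^{-q}/n=q^2/n$. Markov's inequality now shows that, with probability at least $1/2$ over the choice of $f$,
\begin{equation} \label{eqn:close}
\P(f\ne\Maj_n)=O(n^{-\zeta}).
\end{equation}

We now turn to the witness. It consists of witnesses for all of $z_1,\dots,z_r$, which determine the active indices, together with the set $W_j=\pi_j(W_A(x\circ\pi_j))$ for every active $j$. A reserved variable is used with probability $(2/3)^k=O(n^{-0.33})$. For $i\in V$ and $j\in[M]$, let
\[ X_{ij}=\P\big(|p(x)-1/2|\le\Gamma,\ j\text{ is active},\ i\in W_j \,\big|\, T_j,\pi_j\big). \]
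By Hoeffding's inequality, once $f$ has been chosen the variable $i$ is used with probability at most $2e^{-n^{2\zeta}}+\sum_jX_{ij}$.

For fixed $i$, the random variables $X_{ij}$ are independent and satisfy $0\le X_{ij}\le2^{-q}\le1/n$. Whether $j$ is active is independent of the bits in $V$, so (b) and the symmetry between the elements of $V$ give $\E X_{ij}\le2^{-q}n^{3/4-\zeta}/|V|$. Hence
\[ \E\sum_jX_{ij}\le2q^2n^{-1/4-\zeta}\le\delta_0, \qquad\text{where }\delta_0=n^{-1/4-\zeta/2}. \]
By Chernoff's inequality, $\sum_jX_{ij}>2\delta_0$ with probability at most $e^{-n\delta_0/3}=o(1/n)$. There is therefore a choice of $f$ satisfying~\eqref{eqn:close} for which $\sum_jX_{ij}\le2\delta_0$ for every $i\in V$. This proves the theorem with $\eta=\zeta/3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:amplifier}]
Let $h$ be the function from Proposition~\ref{prop:gadget}, with a rule that selects a smallest witness, and let $m$ be its number of variables. Fix $C$ with $\max\{w_0(h),w_1(h)\}<C<I(h)^{3/2}$. Then fix $1<\lambda<I(h)<\Lambda$, with $\lambda$ and $\Lambda$ so close to $I(h)$ that
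\[ \alpha=\log_\lambda C+\log_\lambda m-\log_\Lambda m<\frac32. \]
The function $\psi(t)=\E_{1/2+t}\,h-1/2$ is increasing, with $\psi(0)=0$ and $\psi'(0)=I(h)$. By continuity there is a $\rho\in(0,1/2)$ such that $\lambda\le\psi(t)/t\le\Lambda$ for $0<|t|\le\rho$, and such that $w_0(h)$ and $w_1(h)$, computed under $\P_{1/2+t}$, are at most $C$ for $|t|\le\rho$.

Let $A_0$ be the $k$-fold composition of $h$, where $k=\lceil\log_\lambda(1/\gamma)\rceil$, with the composed rule. Number its layers $0,\dots,k-1$, starting from the inputs. Under $\P_p$, the bits entering layer $j$ are independent with mean $1/2+t_j$, where $t_0=p-1/2$ and $t_{j+1}=\psi(t_j)$. We have $|\psi(t)|\ge\min\{\lambda|t|,\rho\}$ for all $t$. Hence, if $|t_0|\ge\gamma$, then $t_k$ has the sign of $t_0$ and $|t_k|\ge\rho$.

If $|t_0|\le\Gamma$, then $|t_j|\le\rho$ for every $j\le\log_\Lambda(\rho/\Gamma)$. By~\eqref{eqn:compose}, each such layer multiplies the larger of the two conditional expected witness sizes by at most $C$, and every other layer multiplies it by at most $m$. The expected size of the witness for $A_0$ is therefore at most
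\[ C^km^{k-\log_\Lambda(\rho/\Gamma)}=O\left(\gamma^{-\alpha}(\Gamma/\gamma)^{\log_\Lambda m}\right). \]

Let $A$ be the majority of $O(\rho^{-2}\log(1/\eps))$ disjoint copies of $A_0$, and let $W_A$ be the union of their witnesses. Then (a) follows from Hoeffding's inequality, and (b) from the last estimate.
\end{proof}

If we take $h=\Maj_3$ in this proof, we obtain the lemma for any $\alpha>\log_{3/2}2\approx1.71$. Since this is less than $2$, a negative answer to Question~\ref{ques:main}, with a weaker exponent, does not require Proposition~\ref{prop:gadget}.

\section{The low-frequency spectrum} \label{sec:spectrum}

In this section we prove Theorem~\ref{thm:spectrum}. It is again convenient to work with random functions first. A \emph{scheme} is a random function $G:\{0,1\}^n\to\mathbb R$, together with a rule for $G$, chosen independently of the input. The \emph{load} of a variable is the probability that it lies in the witness, taken over the scheme as well as the input. We write $J_i(F)=\sum_{S\ni i}\hat F(S)^2$, and note that $\sum_iJ_i(F)\le d\|F\|_2^2$ when $F$ has degree at most $d$.

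The main step is to approximate polynomials.

\begin{prop} \label{prop:polynomials}
For every integer $d\ge0$ and every $0<\eps\le1$ there is a $\tau=\tau(d,\eps)>0$ with the following property. If $F$ has degree at most $d$, $\|F\|_2\le1$ and $J_i(F)\le\tau$ for all $i$, then there is a scheme $G$ with $\P(|G-F|>\eps)\le\eps$ in which every load is at most $\eps$.
\end{prop}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. For $d\ge1$, we write $F$ as a sum of $N$ pieces, each of which drops in degree once one block of variables is fixed. We then estimate the sum with an amplifier whose witness involves only $o(N)$ of the pieces. We take $N$ large in terms of $d$ and $\eps$, set $\tau'=\tau(d-1,N^{-2})$, and take $\tau$ small in terms of all of these. Implicit constants depend only on $d$ and $\eps$.

By adding the variables one at a time to the block of least total weight, and taking $\tau\le1/N$, we can partition $[n]$ into possibly empty blocks $B_1,\dots,B_N$ with $\sum_{i\in B_b}J_i(F)\le(d+1)/N$. With $\chi_S$ denoting the Fourier characters, put
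\[ F_b=\sum_{S\ne\emptyset}\frac{|S\cap B_b|}{|S|}\hat F(S)\chi_S. \]
Then $F=\E F+\sum_bF_b$, and we have $\|F_b\|_2^2\le(d+1)/N$ and $J_i(F_b)\le J_i(F)$.

For $y\in\{0,1\}^{B_b}$, let $F_{b,y}$ be the function of the remaining variables obtained from $F_b$ by substituting $y$. Every monomial of $F_b$ meets $B_b$, so $F_{b,y}$ has degree at most $d-1$. Applying the inequalities of Jensen and Bonami to $F_b$, and to $\sum_{S\ni i}\hat F_b(S)\chi_S$ for each $i\notin B_b$, we get
\[ \E_y\|F_{b,y}\|_2^4\le9^d\|F_b\|_2^4=O(N^{-2}) \qquad\text{and}\qquad \sum_{i\notin B_b}\E_y\,J_i(F_{b,y})^2\le9^d\sum_iJ_i(F)^2\le9^dd\tau. \]
By Markov's inequality and the choice of $\tau$, all but an $O(N^{-2})$-fraction of the strings $y$ satisfy $\|F_{b,y}\|_2\le1$ and $\max_iJ_i(F_{b,y})\le\tau'$.

Define a scheme $G_b$ as follows. If the restriction $y$ of the input to $B_b$ satisfies these two conditions, use the scheme for $F_{b,y}$ given by the induction hypothesis, and otherwise output $0$. The witness is $B_b$, together with the witness of the scheme used, if any. Then $\P(|G_b-F_b|>N^{-2})=O(N^{-2})$, and every variable outside $B_b$ has load at most $N^{-2}$ in $G_b$.

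Set $R=N^{-2/5}$ and $T=2/\sqrt\eps$. Let $\mathcal E$ be the event that $|F-\E F|\le T$, and that $|F_b|\le R/2$ and $|G_b-F_b|\le N^{-2}$ for every $b$. Bonami's inequality with $q=20$ gives $\P(|F_b|>R/2)=O(N^{-2})$. Together with Chebyshev's inequality, this shows that
\[ \P(\mathcal E^c)\le\eps/4+O(1/N). \]
On $\mathcal E$, the sum $Z=\sum_bG_b$ is within $1/N$ of $F-\E F$.

We now estimate $Z$. Let $A$ be the function from Lemma~\ref{lem:amplifier} with error probability $1/N$ and
\[ \gamma=\frac{\eps}{16RN},\qquad \Gamma=\frac{2T+2}{4RN}. \]
Since $\Gamma/\gamma=O(1)$ and $1/\gamma=O(N^{3/5})$, the bound in (b) is $O(N^{9/10}\log N)$. Let $\Theta$ be the set of multiples of $\eps/4$ in $[-T-1,T+1]$, and take a copy $A_\theta$ of $A$ for each $\theta\in\Theta$. For every variable of $A_\theta$, independently choose a uniform \emph{label} $b\in[N]$ and a uniform $u\in[0,1]$, and give that variable the value
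\[ \one\left[u<\frac12+\frac{G_b(x)-\theta/N}{4R}\right]. \]
Let $G(x)$ be $\E F$ plus the largest $\theta$ for which $A_\theta$ outputs $1$, with $G(x)=0$ if there is no such $\theta$. Say that a label is \emph{selected} if it occurs on a variable in the witness of some $A_\theta$. The union of the witnesses for $G_b$ over all selected labels $b$ is a witness for $G$.

Condition on $x$ and on the functions $G_b$, and suppose that $\mathcal E$ holds. Then $|G_b(x)-\theta/N|\le2R$, so the inputs of $A_\theta$ are independent bits with mean
\[ p_\theta=\frac12+\frac{Z-\theta}{4RN}, \]
and $|p_\theta-1/2|\le\Gamma\le1/6$. By (a), with probability $1-O(1/N)$ every $A_\theta$ with $\theta\le Z-\eps/4$ outputs $1$ and every $A_\theta$ with $\theta\ge Z+\eps/4$ outputs $0$. In that case $|G-F|\le\eps/2+1/N\le\eps$. Thus $\P(|G-F|>\eps)\le\eps/4+O(1/N)\le\eps$.

To bound the loads, condition further on the values of the inputs of each $A_\theta$, and on the witnesses chosen from these values. Both values of an input had probability at least $1/3$, so each variable now carries any given label with probability at most $3/N$. By (b), on $\mathcal E$ any given label is therefore selected with probability $O(N^{-1/10}\log N)$. A variable $i\in B_b$ lies in the witness for $G$ only if $b$ is selected or $i$ lies in the witness for some $G_{b'}$ with $b'\ne b$. Its load is at most
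\[ \P(\mathcal E^c)+O(N^{-1/10}\log N)+N\cdot N^{-2}\le\eps, \]
which completes the induction.
\end{proof}

To pass from a scheme to a single Boolean function, we use a few of the input bits as a source of randomness that is invisible on the low levels of the spectrum.

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Suppose that (ii) holds. We have $J_i^d(g_n)\le\Inf_i(g_n)\le\delta(g_n)$, and so the triangle inequality gives $J_i^d(f_n)^{1/2}\le\delta(g_n)^{1/2}+\|(f_n-g_n)^{\le d}\|_2$. This implies (i).

Now suppose that (i) holds, and fix $d\ge1$ and $0<\eps<1$. We show that for large $n$ there is a Boolean function $g$ with $\delta(g)\le2\eps$ and $\|(f_n-g)^{\le d}\|_2\le6\eps$. Letting $d\to\infty$ and $\eps\to0$ sufficiently slowly then gives (ii).

Choose $\rho\in(0,1)$ with $1-\rho^d\le\eps$, and an integer $D\ge d$ with $\rho^D\le\eps$. Let $Q$ consist of the $\lfloor\sqrt n\rfloor$ variables with the smallest values of $J_i^D(f_n)$, so that $\sum_{i\in Q}J_i^D(f_n)\le D/\sqrt n$. Define
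\[ F=\sum_{S\cap Q=\emptyset}\rho^{|S|}\hat f_n(S)\chi_S. \]
This is the expectation of $f_n$ after the bits in $Q$ are resampled and every other bit is resampled with probability $1-\rho$. In particular, $F$ takes values in $[0,1]$. For large $n$,
\[ \|(f_n-F)^{\le d}\|_2\le2\eps \qquad\text{and}\qquad \|F-F^{\le D}\|_2\le\eps. \]

By (i), for large $n$ we may apply Proposition~\ref{prop:polynomials} to $F^{\le D}$ with accuracy $\eps^2$. This gives a scheme $G$ on the variables outside $Q$. Truncating $G$ to $[0,1]$ preserves its witnesses and does not increase $|G-F|$, and after doing so we have $\E(G-F)^2\le\eps^2+(\eps^2+\eps)^2\le9\eps^2$. If $u$ is uniform in $[0,1]$, then $\one[G>u]$ is a Boolean scheme with loads at most $\eps$. By Jensen's inequality, its pointwise mean is within $3\eps$ of $F$ in $L^2$.

Let $r=\lceil\log n\rceil$, and take independent samples $g_\sigma$ of this Boolean scheme, one for each $\sigma\in\{0,1\}^r$. The expected squared $L^2$-distance between their average $\bar g$ and the pointwise mean is at most $1/n$. By Markov's inequality, and by Hoeffding's inequality with a union bound over the variables, we may fix the samples so that
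\[ \|\bar g-F\|_2\le4\eps \qquad\text{and}\qquad 2^{-r}\sum_\sigma\P(i\text{ lies in the witness for }g_\sigma)\le2\eps\quad\text{for all }i\notin Q. \]

Choose $r(d+1)$ disjoint blocks of $3^k$ variables in $Q$, with $k$ as large as possible, and note that $k\to\infty$. Divide the blocks into $r$ groups of $d+1$, and let $\sigma_\ell(x)$ be the sum modulo $2$ of the recursive majorities of the blocks in the $\ell$th group. The string $\sigma(x)$ is uniform and independent of the bits outside $Q$. Define
\[ g(x)=g_{\sigma(x)}(x). \]
Witnesses for all the blocks, together with the witness for $g_{\sigma(x)}$, form a witness for $g$. Hence $\delta(g)\le\max\{2\eps,(2/3)^k\}=2\eps$ for large $n$.

Finally, expanding in the characters of $\sigma$, we can write $g=\bar g+\sum_{\emptyset\ne U\subset[r]}c_U\prod_{\ell\in U}(-1)^{\sigma_\ell}$, where each $c_U$ depends only on the variables outside $Q$. Each product over $\ell\in U$ is a product of at least $d+1$ functions of mean zero on disjoint subsets of $Q$. These terms therefore have no Fourier coefficients of degree at most $d$. Thus $g^{\le d}=\bar g^{\le d}$, and $\|(f_n-g)^{\le d}\|_2\le6\eps$, as required.
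\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
If $\P(f_n\ne g_n)\to0$ and $\delta(g_n)\to0$, then (ii) holds, and hence so does (i). Conversely, suppose that (i) holds, and take $g_n$ from (ii). Since the functions are Boolean,
\[ \P(f_n\ne g_n)=\E(g_n-f_n)+2\langle f_n,f_n-g_n\rangle\le3\|(f_n-g_n)^{\le d}\|_2+2\|f_n-f_n^{\le d}\|_2. \]
Letting first $n$ and then $d$ tend to infinity, and using noise stability, we obtain $\P(f_n\ne g_n)\to0$.
\end{proof}

\section{Concluding remarks} \label{sec:conc}

Theorem~\ref{thm:spectrum} settles the qualitative relation between dilute witnesses and the bounded levels of the spectrum. The optimal exponents in our quantitative results remain open, and we have made no attempt to optimise $\eta$.

\subsection*{The most dilute witnesses}

If $x$ and $y$ are independent inputs with $f(x)\ne f(y)$, then their witnesses intersect. As in the work of Benjamini, Schramm and Wilson~\cite{bsw05}, it follows that $n\,\delta(f)^2\ge2\operatorname{Var}(f)$. The best exponent in Theorem~\ref{thm:majority} is therefore greater than $1/4$ and at most $1/2$, and it would be interesting to determine it.

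\subsection*{Influence and witness size}

The proof of Theorem~\ref{thm:majority} converts any improvement of Proposition~\ref{prop:gadget} into more dilute witnesses for majority. In the other direction, we do not know the answer to the following question.

\begin{question}
Is there a $\beta<1$ such that $I(f)=O(w(f)^\beta)$ for every monotone Boolean function $f$?
\end{question}

By Theorem~\ref{thm:influence}, any such $\beta$ must be strictly greater than $2/3$.

\subsection*{Monotone approximations}

The functions constructed in Section~\ref{sec:spectrum} need not be monotone, even when the $f_n$ are. Theorem~\ref{thm:majority} shows that monotonicity can be retained for majority. We do not know whether it can be retained in Corollary~\ref{cor:stable} for every monotone sequence.

\end{document}
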